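# Motivic integrals on smooth rigid varieties by dilatations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loeser and Sebag showed that the motivic integral of a volume form on a smooth rigid variety, and the motivic Serre invariant, do not depend on the model used to compute them. We prove this by a finite induction on the order of a Jacobian. The induction uses no Greenberg schemes, motivic measure or resolution of singularities. It works in the ordinary localized Grothendieck ring in all characteristics, whereas the known proof in mixed characteristic has to identify universally homeomorphic varieties.

## 1. Introduction

Let $R$ be a complete discrete valuation ring with uniformizer $\pi$, fraction field $K$ and perfect residue field $k$. Rigid spaces are quasi-compact and separated. Formal schemes are separated and topologically of finite type over $R$, and models are flat. "Smooth", for a rigid space or formal scheme, means smooth of pure relative dimension $d$. We write $U_0$ and $U_K$ for the special and generic fibres of $U$.

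Put $\mathbb L=[\mathbb A^1_k]$ and $\mathcal M=K_0(\mathrm{Var}_k)[\mathbb L^{-1}]$. Let $\mathrm{Fil}^n$ be generated by the classes $[S]\mathbb L^{-i}$ with $\dim S-i\le -n$, and let $\widehat{\mathcal M}$ be the completion for this filtration.

An *unramified point* of a rigid space $X$ is a point with values in a finite unramified extension of $K$. A *weak Néron model* of a smooth $X$ is a smooth formal scheme $U$ with an open immersion $U_K\subset X$ containing all unramified points. A *gauge form* is a nowhere vanishing $d$-form $\omega$. For a component $C$ of $U_0$, let $\operatorname{ord}_C\omega$ be the integer $a$ such that $\pi^{-a}\omega$ generates $\Omega^d_{U/R}$ at the generic point of $C$.

**Theorem A.** *Let $X$ be a smooth rigid space with weak Néron model $U$.*

*(a) For a gauge form $\omega$, the element*
$$I(X,\omega)=\mathbb L^{-d}\sum_C[C]\,\mathbb L^{-\operatorname{ord}_C\omega}\in\mathcal M$$
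*is independent of $U$. So is $\alpha(\omega)=\min_C\operatorname{ord}_C\omega$ (taken to be $0$ if $U$ is empty).*

*(b) The class $\lambda(X)=[U_0]\in\mathcal M/(\mathbb L-1)$ is independent of $U$.*

*(c) Both $I$ and $\lambda$ are multiplicative and satisfy inclusion–exclusion for finite covers by quasi-compact opens. If $k$ is finite, counting points sends them to $\int_{X(K)}|\omega|$ and to Serre's invariant of $X(K)$.*

*(d) Suppose $X$ comes from a smooth, projective, geometrically connected variety with trivial canonical bundle. Then $\mathbb L^{d+\alpha(\omega)}I(X,\omega)$ depends only on $X$. It equals the class of the special fibre of every smooth proper model.*

*(e) Let $\omega$ be any $d$-form. As $Y$ runs through the directed set of quasi-compact opens of $X$ on which $\omega$ is a gauge form, $I(Y,\omega)$ converges in $\widehat{\mathcal M}$. We again denote the limit by $I(X,\omega)$.*

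Parts (a)–(d) are the results of [LS, §§4.2–4.6]. The independence theorem [LS, 4.1.2] is phrased using integrals on Greenberg schemes. We obtain that formulation, for arbitrary forms and models, as Theorem B in §5.

### Previous work

The proof in [LS] rests on Sebag's theory of motivic integration on formal schemes [Se]. That theory uses Greenberg schemes, Greenberg's approximation theorem, fibration and dimension estimates for truncations, and a change of variables formula. The standard modern account [CLNS] follows the same route.

Nicaise and Sebag [NS] found a gap in this proof in mixed characteristic. They repaired it by passing to the quotient $\mathcal M^{\rm mod}$ of $\mathcal M$ in which universally homeomorphic varieties are identified. Assuming a weak form of resolution of singularities, Annala, Satriano and Sundbo [ASS] show that this identification does change $K_0(\mathrm{Var}_k)$.

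Two other approaches cover special cases. For algebraic varieties with $\operatorname{char}K=0$, there is the model-theoretic integration of Cluckers and Loeser [CL]. For projective varieties with $\operatorname{char}k=0$, one can use resolution and weak factorization, as Yasuda [Y] does for a refinement of $\lambda$ with rational coefficients.

### What is new

The new step is the induction in §3. It replaces the whole integration theory in the proof of Theorem A. It also proves (a)–(d) in $\mathcal M$ itself, as originally asserted in [LS]. To my knowledge, in mixed characteristic these statements were known only in $\mathcal M^{\rm mod}$.

Dilatations are classical [BLR, §3.2]. The fact that dilating the strata of a weak Néron model preserves the sum in (a) appears in [HN], following [Ni], where independence of the model is taken as known. We show that this one operation suffices to prove independence.

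Besides textbook algebraic geometry, the proof of Theorem A uses two classical existence theorems. Both are also used in [LS].

**(R) Raynaud** [BL, §4]. Every rigid space has a model. One can choose it so that finitely many given morphisms to generic fibres of formal schemes extend, and finitely many given quasi-compact opens come from open formal subschemes.

**(N) Néron smoothening** ([BS, §3]; see also [BLR, §3.6] and [CLNS, Ch. 4]). Every model $\mathcal X$ of a smooth rigid space has an admissible blow-up whose smooth locus $V$ satisfies $V(R')=\mathcal X(R')$ for all extensions $R\subset R'$ of complete discrete valuation rings in which $\pi$ remains a uniformizer. We call $V\to\mathcal X$ a *smoothening*. In particular, $V$ is a weak Néron model.

## 2. Three lemmas

**Lemma 1.** *If $U$ is smooth and $\omega$ is a gauge form on $U_K$, then $\pi^{-\operatorname{ord}_C\omega}\omega$ generates $\Omega^d_{U/R}$ at every point of $C$.*

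*Proof.* Locally $U=\operatorname{Spf}A$, where $A/\pi$ is a domain, and $\omega$ is a generator times a unit $f$ of $A[1/\pi]$. Write $f=\pi^au$ and $f^{-1}=\pi^bv$ with $u,v\in A\setminus\pi A$. Then $uv\notin\pi A$, so $a+b=0$ and $uv=1$. ∎

Let $h:V\to U$ be a morphism of smooth formal schemes such that $h_K$ is an open immersion. By Lemma 1, along each component $C$ of $V_0$ the Jacobian determinant of $h$ is a unit times $\pi^{e(C)}$, for some $e(C)\ge0$. This *Jacobian order* is additive under composition.

**Lemma 2.** *The map $h_0$ is an open immersion on the open set of points that are isolated in their fibres. In particular, $e(C)=0$ if $C$ contains such a point.*

*Proof.* Let $W\subset V$ be the corresponding open formal subscheme. The map $W_0\to U_0$ is quasi-finite between smooth varieties of the same dimension, so it is flat. By the fibrewise criterion, $W\to U$ is flat. Hence $W\times_UW$ is flat over $R$.

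Since $h_K$ is a monomorphism, the ideal of the diagonal in $W\times_UW$ is killed by a power of $\pi$. It is therefore zero. So $W_0\to U_0$ is a flat monomorphism of finite type, hence an open immersion [EGA, 17.9.1]. ∎

**Lemma 3 (dilatations).** *Let $U$ be smooth, and let $Z\subset U_0$ be smooth, irreducible and locally closed, of codimension $c$. There is a smooth formal scheme $U(Z)$ over $U$ with the following properties.*

1. *A morphism $W\to U$, with $W$ flat over $R$, lifts to $U(Z)$ if and only if $W_0\to U_0$ factors through $Z$. The lift is unique.*
2. *The map $U(Z)_K\to U_K$ is an open immersion, and $U(Z)\to U$ has Jacobian order $c$. The special fibre $U(Z)_0$ is a Zariski locally trivial $\mathbb A^c$-bundle over $Z$.*
3. *Let $h:V\to U$ be as above. Let $T\subset V_0$ be smooth, irreducible and locally closed, and suppose it maps quasi-finitely to $Z$. Then the reduced fibres of the induced map $V(T)_0\to U(Z)_0$ are regular.*

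*Proof.* Near a point of $Z$, choose a chart $\operatorname{Spf}A$ with étale coordinates $x_1,\dots,x_d$ in which $Z$ is defined by $\pi,x_1,\dots,x_c$. Put
$$A'=A\{y_1,\dots,y_c\}/(\pi y_i-x_i).$$
Then $\operatorname{Spf}A'$ is the base change of the étale map $\operatorname{Spf}A\to\widehat{\mathbb A}^d$ along the map that multiplies the first $c$ coordinates by $\pi$. So it is smooth, with étale coordinates $y_1,\dots,y_c,x_{c+1},\dots,x_d$.

Its generic fibre is the domain $|x_1|,\dots,|x_c|\le|\pi|$, and its special fibre is $Z\times\mathbb A^c$. It satisfies (1), because division by $\pi$ is unique on a flat formal scheme. By (1) these charts glue, which proves (1) and (2).

For (3), take such a chart for $T$, with equations $s_j=\pi w_j$ for $1\le j\le b$. For $i\le c$, the function $h^*x_i$ vanishes on $T$, so $h^*x_i=\pi a_i+\sum_j a_{ij}s_j$. The map $T\times\mathbb A^b\to Z\times\mathbb A^c$ is therefore given by
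$$y_i=a_i(t)+\sum_j a_{ij}(t)\,w_j .$$
These equations are affine-linear in $w$, and $T\to Z$ has finite fibres. In this chart, each reduced fibre is thus a finite disjoint union of affine spaces over fields. ∎

## 3. The key identity

Call a morphism $h:V\to U$ of smooth formal schemes a *Néron morphism* if it makes $V$ a weak Néron model of $U_K$. Then $h_0$ is surjective. Indeed, its image is constructible, and every closed point of $U_0$ lifts to an unramified point.

**Proposition 4.** *For every Néron morphism $h:V\to U$,*
$$[U_0]=\sum_C[C]\,\mathbb L^{-e(C)}\quad\text{in }\mathcal M,$$
*where $C$ runs through the components of $V_0$.*

The plan is to stratify $h_0$ and dilate source and target along the strata. On a stratum with positive-dimensional fibres, this lowers $e$. On any other stratum it makes the map affine-linear, and a positive $e$ then drops at the next step.

*Proof.* Let $\Delta(h)$ be the right side minus the left side. Call $C$ *good* if all reduced fibres of $C\to U_0$ are regular. Define its weight by
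$$w(C)=\begin{cases}2e(C)-1&\text{if $C$ is good and }e(C)>0,\\ 2e(C)&\text{otherwise.}\end{cases}$$
We show that $\Delta(h)=0$ by induction on the largest weight.

If all weights are zero, then $h_0$ is étale and surjective. By Lemma 2 it is an isomorphism, so $\Delta(h)=0$. Assume now that the largest weight is positive.

**Step 1: stratify.** We partition $U_0$ into finitely many smooth irreducible locally closed subvarieties $Z$, and each $h_0^{-1}(Z)$ into finitely many such subvarieties $T$ dominating $Z$, so that:

> $(*)$ If $\dim T=\dim Z$, then $T\to Z$ is quasi-finite. If moreover $T$ lies in a good component, then its generic point is isolated in its fibre under $h_0$.

We use Noetherian induction. Let $z$ be a generic point of the closed subset of $U_0$ not yet treated. Partition the reduced fibre over $z$ into regular irreducible locally closed pieces $P$. Within a good component of $V_0$, take the pieces to be the connected components of the fibre.

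Spread each $P$ out to an integral locally closed subscheme $T\subset V_0$ over $\overline{\{z\}}$ with generic fibre $P$. Then $T$ is regular along $P$. Since $k$ is perfect, we may shrink $T$ around $P$ so that it is smooth over $k$.

Now restrict to a sufficiently small smooth open neighbourhood $Z$ of $z$ in the untreated set. Over $Z$, the $T$ partition $h_0^{-1}(Z)$, and those with $\dim P=0$ are quasi-finite. Since $\dim P=\dim T-\dim Z$, this gives $(*)$.

**Step 2: dilate.** For each $Z$, Lemma 3(1) gives a morphism
$$h_Z:\ \coprod_{T\subset h_0^{-1}(Z)}V(T)\longrightarrow U(Z).$$
It is a Néron morphism. Indeed, the $V(T)_K$ are disjoint opens of $V_K$. Also, an unramified point of $U(Z)$ lifts to $V$, reduces to a point of some $T$, and so lifts to $V(T)$.

Let $T\subset C$, and let $C'=V(T)_0$ be the corresponding component of the new source. By the chain rule, the Jacobian order of $h_Z$ along $C'$ is
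$$e(C')=e(C)+\operatorname{codim}T-\operatorname{codim}Z=e(C)-(\dim T-\dim Z).\tag{1}$$
Lemma 3(2) then gives
$$[C']\,\mathbb L^{-e(C')}=\mathbb L^{\operatorname{codim}Z}\,[T]\,\mathbb L^{-e(C)},\qquad [U(Z)_0]=\mathbb L^{\operatorname{codim}Z}\,[Z].$$
Summing over the strata, we get
$$\Delta(h)=\sum_Z\mathbb L^{-\operatorname{codim}Z}\,\Delta(h_Z).\tag{2}$$

**Step 3: the weight drops.** There are three cases.

- If $e(C)=0$, then $e(C')=0$ by (1), so $w(C')=0$.
- If $e(C)>0$ and $\dim T>\dim Z$, then $w(C')\le 2e(C)-2<w(C)$ by (1).
- If $e(C)>0$ and $\dim T=\dim Z$, then $C$ is not good, by $(*)$ and Lemma 2. But $C'$ is good, by $(*)$ and Lemma 3(3). So $w(C')=2e(C)-1<w(C)$.

By induction, $\Delta(h_Z)=0$ for every $Z$. By (2), $\Delta(h)=0$. ∎

## 4. Proof of Theorem A

**(a), (b).** Let $U$ and $U'$ be weak Néron models of $X$. By (R), $U_K\cap U'_K$ has a model mapping to both. A smoothening of that model maps to both by Néron morphisms. So it suffices to compare the source and target of a Néron morphism $h:V\to U$.

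If a component $C$ of $V_0$ maps into a component $D$ of $U_0$, then
$$\operatorname{ord}_C\omega=\operatorname{ord}_D\omega+e(C)$$
by Lemma 1. Apply Proposition 4 over each $D$, multiply by $\mathbb L^{-d-\operatorname{ord}_D\omega}$, and add. This shows that $U$ and $V$ give the same $I(X,\omega)$.

As $h_0$ is surjective, each $D$ is dominated by some $C$, and this $C$ has $e(C)=0$ by Lemma 2. So $U$ and $V$ give the same $\alpha(\omega)$. Part (b) is Proposition 4 modulo $\mathbb L-1$.

**(c).** A product of weak Néron models is a weak Néron model, and orders add. This gives multiplicativity.

By (R) and (N), a finite cover of $X$ by quasi-compact opens induces a Zariski cover of a suitable weak Néron model. Inclusion–exclusion then follows from the scissor relations.

If $k=\mathbb F_q$, then $X(K)=U(R)$ is a disjoint union of $\#U_0(k)$ balls. Serre's invariant is by definition this number modulo $q-1$. The ball above a point of $C(k)$ has $|\omega|$-volume $q^{-d-\operatorname{ord}_C\omega}$.

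**(d).** By GAGA, $\omega$ is unique up to a scalar, and scaling does not change $\mathbb L^{d+\alpha(\omega)}I(X,\omega)$. The completion of a smooth proper model is a weak Néron model with connected special fibre. For that model, the expression is the class of the special fibre.

**(e).** Replacing each $Y$ by $Y\cap U_K$ does not change $I(Y,\omega)$, so assume $X=U_K$. After scaling, $\omega$ is locally $f$ times a generator of $\Omega^d_{U/R}$, with $f\in\mathcal O_U$. The conditions $|f|\ge|\pi|^n$ define a quasi-compact open $X_n$ on which $\omega$ is a gauge form.

Let $Y\supset X_n$ be any quasi-compact open. Take a model of $Y$ mapping to $U$, blow up the ideal $(f,\pi^n)$, and take a smoothening $V$. Let $V'\subset V$ be the open part where $f$ generates this ideal. Then $V'$ is a weak Néron model of $X_n$. Since Jacobian orders are nonnegative, the order of $\omega$ relative to $\Omega^d_{V/R}$ satisfies
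$$\operatorname{ord}_V\omega(v)\ge\operatorname{ord}f(v)>n\qquad\text{for }v\in V(R')\setminus V'(R'),\tag{3}$$
for every $R'$ as in (N). If $\omega$ is a gauge form on $Y$, it follows that
$$I(Y,\omega)-I(X_n,\omega)=\sum_C[C\setminus V'_0]\,\mathbb L^{-d-\operatorname{ord}_C\omega}\in\mathrm{Fil}^{n+1}.$$
This proves convergence and completes the proof of Theorem A. ∎

## 5. The formulation with Greenberg schemes

We now identify $I(X,\omega)$ with the integral that [LS] attaches to an arbitrary, possibly singular, model $\mathcal X$ of $X$. Nothing above depends on this section.

We first recall the definitions.

- In equal characteristic, write $R=k[[\pi]]$. Put $R_S=S[[\pi]]$ for a $k$-algebra $S$, and put $\mathcal M'=\mathcal M$.
- In mixed characteristic, consider only perfect $k$-algebras $S$. Put $R_S=R\otimes_{W(k)}W(S)$ and $\mathcal M'=\mathcal M^{\rm mod}$.

The Greenberg scheme $G_n(\mathcal X)$, written $\mathrm{Gr}_{n-1}$ in [LS], is a $k$-scheme of finite type whose $S$-points are $\mathcal X(R_S/\pi^n)$. Let $G(\mathcal X)$ be the inverse limit, with projections $\tau_n$. For smooth $V$, étale coordinates identify $G_n(V)$ locally with $V_0\times\mathbb A^{(n-1)d}$, compatibly with truncation.

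A *cylinder of level $n$* is the preimage under $\tau_n$ of a constructible set. Since $X$ is smooth, the measure $\mu(B)$ of a cylinder is the value of $[\tau_nB]\mathbb L^{-nd}$ for large $n$. The proof of Lemma 5 below shows again that this value stabilizes in $\mathcal M'$.

For a point $x$ of $G(\mathcal X)$, let $\operatorname{ord}_{\mathcal X}\omega(x)$ be the order of $\omega$ relative to the lattice $x^*\Omega^d_{\mathcal X/R}/\text{torsion}$. The integral of [LS] is
$$\mathcal I(\mathcal X,\omega)=\sum_{m\in\mathbb Z}\mu(\operatorname{ord}_{\mathcal X}\omega=m)\,\mathbb L^{-m}.$$

**Theorem B.**

1. *For every model $\mathcal X$ and every $d$-form $\omega$, the fibres of $\operatorname{ord}_{\mathcal X}\omega$ are measurable, and $\mathcal I(\mathcal X,\omega)$ converges to the image of $I(X,\omega)$ in $\widehat{\mathcal M'}$.*
2. *Suppose that $\omega$ is a gauge form and that some open $U\subset\mathcal X$ is a weak Néron model. Then $\operatorname{ord}_{\mathcal X}\omega$ takes finitely many values, its fibres are stable cylinders, and $\mathcal I(\mathcal X,\omega)=I(X,\omega)$ in $\mathcal M$.*

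*In particular, these integrals do not depend on $\mathcal X$.*

Part (2) is [LS, 4.1.2(2)] as printed. Part (1) is [LS, 4.1.2(1)] as printed in equal characteristic, and as corrected in [NS] in mixed characteristic. The closing remark explains why we keep that correction.

*Proof of (2).* Let $V\to\mathcal X$ be a smoothening. Closed points of $V_0$ lift to unramified points, so $V$ maps into $U$. Hence $G(\mathcal X)=G(U)$ as sets. By Lemma 1, $\operatorname{ord}_{\mathcal X}\omega$ equals $\operatorname{ord}_C\omega$ on $\tau_1^{-1}(C)$. This cylinder is stable, meaning that its successive truncations are piecewise trivial $\mathbb A^d$-fibrations. Its measure is $[C]\mathbb L^{-d}$. ∎

For (1) we must compute the measure on a singular model. The linearization in the next lemma is the classical one of [DL, Se]. The diagonal argument of Lemma 2 takes the place of the usual Hensel lifting and approximation arguments.

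**Lemma 5.** *Let $h:V\to\mathcal X$ be a morphism such that $V$ is smooth, $h_K$ is an open immersion, and $V(R')=\mathcal X(R')$ for all $R'$ as in (N). The Jacobian order $j(v)=\operatorname{length}v^*\Omega_{V/\mathcal X}$ is bounded on $G(V)$, and its fibres are cylinders. If $j$ is constant on a cylinder $B$, then $h(B)$ is a cylinder and $\mu(h(B))=\mathbb L^{-j}\mu(B)$ in $\mathcal M'$.*

*Proof.* The ideal of the diagonal in $V\times_{\mathcal X}V$ is killed by some $\pi^r$ with $r\ge1$. Hence so is $\Omega_{V/\mathcal X}$, and $j\le rd$. The fibres of $j$ are cylinders because $j$ is the order of a Fitting ideal. Pulling the diagonal ideal back along a pair $v,v'\in V(R_S/\pi^n)$, with $n>r$, shows that
$$h(v)=h(v')\ \Longrightarrow\ v\equiv v'\pmod{\pi^{n-r}}.\tag{4}$$

Take $n\ge2r$ so large that $B$ has level $n-r$. By (4), $\tau_nB$ is a union of fibres of $G_n(V)\to G_n(\mathcal X)$. Since $G(V)\to G(\mathcal X)$ is bijective, $h(B)=\tau_n^{-1}(h(\tau_nB))$. This is a cylinder by Chevalley's theorem.

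Let $a\in h(\tau_nB)$. Let $F$ be its residue field, replaced by its perfect closure in mixed characteristic. Choose an $\overline F$-point of the fibre over $a$. By (4) with $S=\overline F\otimes_F\overline F$, its truncation modulo $\pi^{n-r}$ descends to $F$. By smoothness, lift this truncation to $v_0\in V(R_F)$. Then $v_0$ lies in $B$.

By (4), in étale coordinates every $S$-point of the fibre has the form $v_0+\pi^{n-r}u$, with $u\in(R_S/\pi^r)^d$. Embed $\mathcal X$ locally in an affine space. Since $2(n-r)\ge n$, Taylor's formula describes the fibre by a linear system $Hu=b$ over $R_F/\pi^r$, where $H$ is the Jacobian matrix at $v_0$.

The elementary divisors $\pi^{a_1},\dots,\pi^{a_d}$ of $H$ satisfy $a_i\le r$ and $\sum a_i=j$. Put $H$ in Smith normal form. The system is solvable over $\overline F$, hence over $F$, and its solutions form a translate of
$$\bigoplus_i\pi^{r-a_i}R_S/\pi^rR_S.$$
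Expansion in $\pi$-adic digits, using Teichmüller digits in mixed characteristic, gives a morphism from $\mathbb A^j_F$ to the fibre that is bijective on all $S$-points. In equal characteristic it is an isomorphism. In mixed characteristic it is an isomorphism on perfections, hence a universal homeomorphism.

Spread this morphism out, over a finite purely inseparable cover in mixed characteristic. Noetherian induction then gives $[\tau_nB]=\mathbb L^j[\tau_nh(B)]$ in $\mathcal M'$. ∎

*Proof of Theorem B(1).* For $h$ as in Lemma 5, the definitions give
$$\operatorname{ord}_V\omega=(\operatorname{ord}_{\mathcal X}\omega)\circ h+j.$$
So the fibres of $\operatorname{ord}_{\mathcal X}\omega$ over integers are cylinders, and $\mathcal I(\mathcal X,\omega)=\mathcal I(V,\omega)$. Both series converge, since the orders are bounded below and the measures lie in $\mathrm{Fil}^0$.

Let $U\to\mathcal X$ be a smoothening. Take $V'\subset V$ as in the proof of A(e), with $Y=U_K$. Lemma 5 applies to $V\to\mathcal X$. The set $G(V')$ contributes $I(X_n,\omega)$ to $\mathcal I(V,\omega)$. By (3), the rest contributes an element of $\mathrm{Fil}^{n+1}$. Letting $n\to\infty$ gives the asserted value.

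It remains to check that the fibre over $\infty$, which does not enter the sum, is measurable. It suffices to show that it differs from a cylinder by a set contained in cylinders of arbitrarily small measure. By Lemma 5 we may work on a connected affine chart of $V$ with étale coordinates, where $\omega=f\,dx_1\wedge\dots\wedge dx_d$. If $f=0$, the fibre is a cylinder.

Otherwise, scale $f$ to be integral and nonzero modulo $\pi$. Let $m\ge1$ bound the multiplicities of its reduction at all $\overline k$-points. On the residue disc of such a point, a linear change of coordinates and Weierstrass preparation make $f$ a unit times a monic polynomial of degree at most $m$ in $x_1$.

For fixed $x_2,\dots,x_d$, the condition $\operatorname{ord}f\ge n$ puts $x_1$ within $|\pi|^{n/m}$ of a root. This leaves at most $m$ values of $x_1$ modulo $\pi^{\lceil n/m\rceil}$. So the cylinder $\{\operatorname{ord}f\ge n\}$ has codimension at least $n/m-1$, and its measure tends to $0$. ∎

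**Remark.** We do not claim B(1) in $\widehat{\mathcal M}$ in mixed characteristic, because the Greenberg measure itself introduces Frobenius twists.

For example, let $R=W(k)$, and let $Q(x,y,z)$ define a smooth plane cubic over $R$. Suppose its reduction $E$ meets $z=0$ in three distinct rational points, with complement $E^\circ$. Take $\mathcal X=\{Q(x,y,p)=0\}\subset\widehat{\mathbb A}^2$ and $\omega=dx/Q_y$. The points reducing to the origin are the $(pu,pv)$ with $Q(u,v,1)=0$.

Since $p(u_0,u_1,\dots)=(0,u_0^p,u_1^p,\dots)$ in Witt coordinates, these points contribute $[(E^\circ)^{(p)}]$ to $\mathcal I(\mathcal X,\omega)$. After blowing up the origin they contribute $[E^\circ]$. So the uncorrected statement would force $[E^{(p)}]=[E]$ in $\widehat{\mathcal M}$. The integral of Theorem A(e) avoids this problem and lies in $\widehat{\mathcal M}$ in all characteristics.
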